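# Learning Hereditary Families of Hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** An edge-detecting query asks whether a set of vertices contains an edge of a hidden hypergraph. Learning an arbitrary hypergraph can take exponentially many such queries, and Balkanski, Hanguir and Wang (COLT 2022) asked which families can be learned efficiently. We answer this question, for both queries and rounds, for every family that is closed under removing edges and removing vertices.

Three patterns decide the answer: combs, staircases and hypermatchings. A family that contains all combs requires $2^{\Omega(n)}$ queries, and every other family is learnable in polynomial time. With polynomially many queries, the number of adaptive rounds needed is $\tilde\Theta(n)$ if the family contains all staircases, $\Theta(\log n)$ if it omits a staircase but contains all hypermatchings, and $O(1)$ otherwise. We prove a corresponding classification for near-uniform hypergraphs.

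## 1 Introduction

Suppose that certain combinations of substances react, and that an experiment on a mixture reveals only whether some reaction occurred. The minimal reacting combinations are the edges of a hidden hypergraph, and an experiment is an edge-detecting query. Recovering the edges is the same problem as learning a monotone DNF from membership queries. Experiments are costly and slow, so we care both about their number and about the number of rounds in which they are run.

In general, the number of queries must be exponential in the size of the edges [3, 4]. Balkanski, Hanguir and Wang [6] asked which families escape this bound. They found two, hypermatchings and near-uniform hypergraphs of bounded degree, and left open which others exist. Both are defined by a *hereditary* condition, one that survives removing an edge or erasing a vertex from all edges. In the second case the ratio of edge sizes is also bounded. Bounded rank, bounded intersections and the standard geometric conditions are hereditary as well.

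> *Exactly which hereditary families can be learned with polynomially many queries, and how many rounds does each of them need?*

**Our results.** We show that the answer depends on three patterns.

- The **comb** $\mathrm{Comb}_k$ has the edges $\{a_i,b_i\}$ for $i\le k$ and the edge $\{a_1,\dots,a_k\}$.
- The **staircase** $\mathrm{Stair}_k$ has the edges $\{a_1,\dots,a_i,b_i\}$ for $i\le k$.
- The **hypermatching** $\mathrm{Match}_k$ has $k$ disjoint edges of size $k$.

The comb is Angluin's hard instance from 1988 [3]. Our first result is that it is the only obstruction.

**Theorem.** *A hereditary family that contains all combs requires $2^{\Omega(n)}$ queries. Every other hereditary family can be learned deterministically with $\mathrm{poly}(n)$ queries and time.*

Our main technical result is that only three levels of adaptivity occur.

**Theorem.** *Let a hereditary family omit some comb. The number of rounds needed to learn it with $\mathrm{poly}(n)$ queries is $\tilde\Theta(n)$ if it contains all staircases, $\Theta(\log n)$ if it omits a staircase and contains all hypermatchings, and $O(1)$ otherwise.*

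Next, suppose that the edge sizes are promised to be within a constant factor $\rho>1$ of each other. The *cored* patterns $\mathrm{Comb}_k^+$ and $\mathrm{Match}_k^+$ are obtained by adding the same $k$ new vertices to every edge.

**Theorem.** *For every $\rho>1$, the same classification holds for randomized learning of the $\rho$-near-uniform members of a hereditary family, with combs and hypermatchings replaced by their cored versions.*

The table gives some consequences, verified in Appendix B. Each entry is the number of rounds needed with polynomially many queries, and "hard" means that $2^{\Omega(n)}$ queries are required.

| Family | Arbitrary sizes | Near-uniform |
|---|---|---|
| Bounded rank | $O(1)$ | $O(1)$ |
| Hypermatchings; intervals of a hidden order | $\Theta(\log n)$ | $O(1)$ |
| Halfplanes on a hidden point set | $\tilde\Theta(n)$ | $\tilde\Theta(n)$ |
| Degree at most $t$; no $t$ edges share $t$ vertices ($t\ge2$) | hard | $O(1)$ |
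| Paths in a hidden tree | hard | $\tilde\Theta(n)$ |

All our algorithms run in polynomial time. The exponents depend on the family and are not optimized, so the algorithms of [6] remain preferable for the two families treated there. The notation $\tilde\Theta(n)$ hides a gap between $\Omega(n/\log n)$ and $O(n\log^4 n)$, which we leave open.

**Technical overview.** To discover a missing edge $e$, the learner must query a set that contains $e$ and no known edge. An extremal argument shows that, without combs, such a set can be grown greedily from a constant number of known edges. This proves the first theorem, but it finds edges one after another.

The low-adaptivity algorithm does not use known edges. It traps each edge between two sets, $Z\subseteq e\subseteq S$, and tracks how many vertices outside $Z$ are needed to hit all edges inside $S$. It alternates two steps. One enlarges $Z$ until this number is large, and the other shrinks $S$ until it is small. When the number is large, some distribution on edges uses each vertex outside $Z$ only rarely. Drawing one edge for each alternation produces a comb or a staircase, so the number of alternations is bounded. The difficulty is to carry out both steps without knowing $e$, and we show that polynomially many guesses suffice for each.

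When staircases are present, we learn the edges in order of size. A branching process lists all the smallest edges of any hypergraph in polylogarithmically many rounds. For near-uniform hypergraphs, random sampling leaves only edges that overlap $e$ heavily, and among these every large comb yields a cored comb.

**Related work.** Angluin and Chen [4] and Abasi, Bshouty and Mazzawi [1] give algorithms whose cost is exponential in the rank or in the number of edges. The sets in our first algorithm play the role of the independent covering families of [4]. For hypermatchings, [6] gives an $O(\log n)$-round algorithm and an $\Omega(\log\log n)$ lower bound. Efficient learners are also known for some classes that are not hereditary in our sense, such as monotone read-once formulas [5] and the classes studied in [13]. The extended teaching dimension [11] approximates the query complexity of any concept class, but it does not give a structural criterion, an efficient algorithm, or the adaptive complexity.

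The closest structural result is due to Mary [14]. He enumerates the minimal transversals of an explicitly given hypergraph from any proper hereditary family in incremental polynomial time. Lemma 6 borrows his device of listing all sets whose small traces are traces of edges.

The staircase lower bound is in the spirit of Bshouty's bounds for learning formulas in parallel [8]. The hypermatching lower bound uses the layered construction of [6] with different parameters. Layered instances and random-prefix search go back to Karp, Upfal and Wigderson [12]. Our branching process was suggested by "go with the winners" algorithms [2] and by the intersection inequality of [7].

## 2 Preliminaries

The hidden hypergraph $H=(V,E)$ has $n$ vertices and $m$ edges. A set $S\subseteq V$ is *positive* if it contains an edge and *negative* otherwise, and the query $Q_H(S)$ reveals which. Only minimal edges affect the answers, so we assume that the edges of a hidden hypergraph are nonempty and that none contains another.

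We write $H[S]$ for the hypergraph of edges inside $S$. A *transversal* is a set that meets every edge. A vertex $v$ is *pivotal* for a positive set $S$ if $S-v$ is negative, that is, if $v$ lies in every edge of $H[S]$. A hypergraph is *$\rho$-near-uniform* if the ratio of any two edge sizes is at most $\rho$.

We say that $H$ *contains* $G$ if, for some $X\subseteq V$, the intersections of some edges of $H$ with $X$ form a copy of $G$ on $X$. A family is *hereditary* if it includes every hypergraph contained in one of its members. Each of our patterns contains the smaller patterns of the same kind.

An algorithm learns a family if it outputs $E$ with probability at least $2/3$ for every hidden member. Costs are worst-case over members with at most $n$ vertices. Queries within a round are made in parallel. Our algorithms succeed with probability $1-o(1)$, and bounded $n$ is handled by querying all sets.

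If $H$ does not contain some hypergraph on $D+1$ vertices, then it shatters no set of that size, so its VC dimension is at most $D$. We use two standard facts about set systems of VC dimension at most $D$ on $n$ points.

- They have at most $M:=(n+1)^D$ members [15].
- For every probability measure on the points, some $N(D,\varepsilon)$ or fewer points of its support meet every member of measure at least $\varepsilon$. Here $N(D,\varepsilon)$ does not depend on $n$ [10].

A distribution on edges is *$\varepsilon$-spread outside $Z$* if each vertex outside $Z$ lies in the random edge with probability at most $\varepsilon$. The following consequence is standard.

**Lemma 1.** *Let $H$ have VC dimension at most $D$, and let $\mathcal G\subseteq E$ and $Z\subseteq V$. Either at most $N(D,\varepsilon)$ vertices outside $Z$ meet all members of $\mathcal G$, or some distribution on $\mathcal G$ is $\varepsilon$-spread outside $Z$.*

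*Proof.* This is trivial if $\mathcal G=\emptyset$ or $Z=V$. Otherwise, if the second alternative fails, the minimax theorem gives a probability measure on $V\setminus Z$ under which every member of $\mathcal G$ has measure greater than $\varepsilon$. Apply the second fact above. ∎

## 3 Learning Hereditary Families

Section 3.1 treats families that omit a comb, Section 3.2 treats those that also omit a staircase, and Section 3.3 gives the lower bounds. The following definition handles combs and staircases together.

**Definition 1.** A **ladder of length $\ell$ on an edge $e$** consists of edges $g_1,\dots,g_\ell$ and vertices $a_i\in g_i\cap e$ and $b_i\in g_i\setminus e$ such that $b_i\notin g_j$ for all $j\ne i$, and $a_i\notin g_j$ for all $j<i$. It is a **comb on $e$** if $a_i\notin g_j$ for all $j\neq i$.

A comb of length $k$ on an edge shows that $H$ contains $\mathrm{Comb}_k$.

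**Lemma 2.** *If there is a ladder of length $4^k$ on $e$, then there is a comb of length $k$ on $e$ or $H$ contains $\mathrm{Stair}_k$.*

*Proof.* Color each pair $i<j$ by whether $a_i\in g_j$. Ramsey's theorem gives $k$ indices whose pairs all have the same color. They form a staircase if the answer is yes and a comb if it is no. ∎

### 3.1 Learning algorithms for hypergraphs without combs

**Covering the missing edges.** Let $F$ be a set of known edges. A set of vertices is *$F$-free* if it contains no member of $F$.

> **Algorithm 1.** Containers$(F,R,k)$, returns $F$-free subsets of $R$.
>
> 1. For each sequence of fewer than $k$ pairs $(f_i,b_i)$ with $b_i\in f_i\in F$ and $f_i\subseteq R$, let $C=\bigcup_i(f_i-b_i)$.
> 2. If $C$ is $F$-free, extend it greedily to a maximal $F$-free subset of $R$ and output this set.

**Lemma 3.** *Let $e\subseteq R$ be an edge that is not in $F$. If $H[R]$ has no comb of length $k$ on $e$, then some output of Containers$(F,R,k)$ contains $e$.*

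*Proof.* Consider sequences of pairs as in the algorithm, but of any length. Call a sequence *good* if the $b_i$ are distinct and $e\cup C$ is $F$-free. The empty sequence is good. Choose a good sequence that maximizes $|e\cap C|$ and, subject to this, is shortest.

No $b_i$ lies in $e\cup C$, since otherwise $f_i\subseteq e\cup C$. Hence $b_i\notin e$, and $b_i\notin f_j$ for $j\ne i$. Removing a pair leaves a good sequence, so each $f_i$ has a vertex $a_i\in e$ that lies in no other $f_j$. The sequence is thus a comb on $e$, and its length is less than $k$.

Let $I\supseteq C$ be the output for this sequence. By maximality of $I$, it suffices to show that $I\cup e$ is $F$-free. Suppose it is not. Among the members $g\subseteq I\cup e$ of $F$, choose one with $g\setminus(e\cup C)$ inclusion-minimal. This difference is nonempty, so pick a vertex $b$ in it.

We have $b\in I$. No $b_i$ is in $I$, because $I$ is $F$-free and contains $f_i-b_i$. By the choice of $g$, the set $e\cup C\cup(g-b)$ is $F$-free. So appending $(g,b)$ gives a good sequence. Since $g\not\subseteq I$, the edge $g$ has a vertex in $e\setminus I$. The new sequence therefore covers more of $e$, a contradiction. ∎

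**Learning the edges in order of size.** The next lemma holds for all hypergraphs and is proved in Appendix A.1.

**Lemma 4.** *There is an algorithm SmallestEdges with the following guarantee. Its input is a set $S$, an integer $s$ such that all edges of $H[S]$ have size at least $s$, a bound $M\ge \max(m,2)$, and $\eta\in(0,1/2)$. It outputs only edges, and with probability at least $1-\eta$ it outputs all edges of $H[S]$ of size $s$. It uses $\mathrm{poly}(n,M,1/\eta)$ queries and time, and $O(\log^4(nM/\eta))$ rounds.*

**Theorem 1.** *Fix $k\ge2$. Hypergraphs that do not contain $\mathrm{Comb}_k$ can be learned deterministically with $\mathrm{poly}(n)$ queries and time. They can also be learned by a randomized polynomial-time algorithm in $O(n\log^4n)$ rounds.*

*Proof.* The VC dimension is less than $2k$, so $m\le M=\mathrm{poly}(n)$. Start with $F=\emptyset$ and query the at most $(nm+1)^{k-1}$ outputs of Containers$(F,V,k)$. If all are negative, then $F=E$ by Lemma 3. Otherwise, shrink a positive one to an edge using at most $n$ queries. This edge is new, so add it to $F$ and repeat.

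For the second statement, use phases $s=1,\dots,n$. In phase $s$, run SmallestEdges with size $s$ and $\eta=1/(2n^2M)$ on all outputs of Containers$(F,V,k)$ in parallel, and add the edges found to $F$. Suppose that $F$ contains all edges of size less than $s$ when the phase starts. Then no container has such an edge, and every missing edge of size $s$ lies in a container. Each of them is found with probability at least $1-\eta$. A union bound finishes the proof. ∎

### 3.2 Low-adaptivity algorithm for hypergraphs without ladders

In this subsection, $D$ and $\ell$ are constants, $H$ has VC dimension at most $D$, and $e$ is an edge on which there is no ladder of length $\ell$. Define

$$\tau_S(Z)=\min\{|U| : U\text{ is a transversal of }H[S]\text{ and }U\cap Z=\emptyset\}.$$

This quantity is nondecreasing in $Z$, and $\tau_S(e)=\infty$ when $e\subseteq S$. For an integer $t\ge 0$, put

$$\varepsilon(t)=\frac1{2\ell(t+2\ell+1)},\qquad \varphi(t)=\max\{t,\;N(D,\varepsilon(t))\}.$$

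**Bounding the number of jumps.** Our main lemma says that $\tau$ cannot jump from small to large many times as $Z$ grows inside $e$. We use it twice.

**Lemma 5.** *There are no sets $Z_0\subseteq\dots\subseteq Z_\ell\subsetneq e$, sets $S_1,\dots,S_\ell\supseteq e$ and integers $t_1,\dots,t_\ell$ such that*

$$\tau_{S_i}(Z_{i-1})\le t_i\quad\text{and}\quad \tau_{S_i}(Z_i)>\varphi(t_i)\qquad\text{for all }i=1,\dots,\ell.$$

*Proof.* Suppose they exist. Let $U_i$ be a transversal of $H[S_i]$ of size at most $t_i$ that avoids $Z_{i-1}$. By Lemma 1, some distribution on $H[S_i]$ is $\varepsilon(t_i)$-spread outside $Z_i$. Draw $g_i$ from it, independently for each $i$.

The edge $g_i$ meets $U_i\setminus Z_i$ with probability at most $t_i\varepsilon(t_i)$. It equals $e$ with probability at most $\varepsilon(t_i)$, because $e\setminus Z_i$ is nonempty. When neither happens, choose as functions of $g_i$ two vertices

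$$a_i\in g_i\cap U_i\subseteq Z_i\setminus Z_{i-1},\qquad b_i\in g_i\setminus e.$$

The vertices $a_i$ with $i>j$ and $b_i$ with $i\ne j$ lie outside $Z_j$ and are independent of $g_j$. So $g_j$ contains one of them with probability at most $2\ell\varepsilon(t_j)$.

All these bad events have total probability at most $\sum_j(t_j+1+2\ell)\varepsilon(t_j)=1/2$. When none occurs, we have a ladder of length $\ell$ on $e$, a contradiction. ∎

**Enlarging the inner set.** Given $Z\subseteq e\subseteq S$, we look for a set between $Z$ and $e$ on which $\tau_S$ is large. There are exponentially many subsets to consider, but one round reduces them to a short list.

Fix a constant $t$. Let $t_0=t$, $t_{i+1}=(D+1)\varphi(t_i)$ and $T=t_{2\ell+1}$. For $P\subseteq X\subseteq S$, call $(X,P)$ *certified* if there is a set $B\subseteq S$ with $|B|\le T$ and $X\setminus P\subseteq B$ such that $S\setminus B$ is positive and every vertex of $P$ is pivotal for it. In that case every edge inside $S\setminus B$ meets $X$ exactly in $P$.

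> **Algorithm 2.** Candidates$(S,Z,t)$, returns supersets of $Z$.
>
> 1. Query $S\setminus B$ for all $B\subseteq S$ with $|B|\le T+1$, in parallel.
> 2. Output $Z\cup Y$ for each $Y\subseteq S\setminus Z$ such that $(X,X\cap Y)$ is certified for all $X\subseteq S\setminus Z$ with $|X|\le D+1$.

**Lemma 6.** *Candidates$(S,Z,t)$ takes one round and polynomial time, and has at most $(n+1)^D$ outputs. If $Z\subseteq e\subseteq S$, then some output $Z'$ satisfies $Z\subseteq Z'\subseteq e$ and $\tau_S(Z')>t$.*

*Proof.* Order the vertices of $S\setminus Z$. Let $\mathcal Y_i$ consist of the subsets $Y$ of the first $i$ vertices that pass the test in Step 2 for all $X$ among those vertices. On any $D+1$ of these vertices, every trace of $\mathcal Y_i$ is the trace of an edge. Hence $\mathcal Y_i$ has VC dimension at most $D$ and at most $(n+1)^D$ members. Every member of $\mathcal Y_{i+1}$ restricts to a member of $\mathcal Y_i$, so the lists can be built one after another in polynomial time.

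For the second claim, put $X_{2\ell+1}=e$. For $i=2\ell,\dots,0$, let $X_i$ be inclusion-minimal subject to

$$Z\subseteq X_i\subseteq X_{i+1},\qquad \tau_S(X_i)>t_i.$$

Such a set exists because $X_{i+1}$ satisfies both conditions.

Suppose all the inclusions $X_i\subseteq X_{i+1}$ are strict. For $j=1,\dots,\ell$, minimality of $X_{2j-1}$ gives $\tau_S(X_{2j-2})\le t_{2j-1}$, while $\tau_S(X_{2j})>t_{2j}\ge\varphi(t_{2j-1})$. Then the chain $X_0\subseteq X_2\subseteq\dots\subseteq X_{2\ell}\subsetneq e$ contradicts Lemma 5.

So $X_i=X_{i+1}$ for some $i\le2\ell$. Call this set $Z'$. It has two properties.

1. $\tau_S(Z')>t_{i+1}\ge(D+1)t_i$.
2. For each $x\in Z'\setminus Z$, some transversal $U_x\subseteq S$ of $H[S]$ has $|U_x|\le t_i$ and $U_x\cap Z'=\{x\}$. This follows from the minimality of $X_i$.

Let $X\subseteq S\setminus Z$ have at most $D+1$ vertices, and put

$$B=(X\setminus Z')\cup\bigcup_{x\in X\cap Z'}(U_x-x).$$

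The set $B$ avoids $Z'$ and has size at most $(D+1)t_i\le T$. By the first property it is not a transversal, so $S\setminus B$ is positive. By the second, each $x\in X\cap Z'$ is pivotal for $S\setminus B$. Thus $(X,X\cap Z')$ is certified, and $Z'$ is output. ∎

**Shrinking the outer set.** We next delete vertices from $S$ to make $\tau_S(Z)$ small, without deleting any vertex of $e$. To do so safely, we first set aside a few vertices that hit every edge meeting $e\setminus Z$. Let $u=N(D,1/(4\ell^2))$.

**Lemma 7.** *For every $Z\subsetneq e$, some set of at most $u$ vertices outside $Z$ meets all edges that meet $e\setminus Z$.*

*Proof.* Otherwise Lemma 1 gives a distribution on these edges that is $\varepsilon$-spread outside $Z$, with $\varepsilon=1/(4\ell^2)$. Draw $g_1,\dots,g_\ell$ independently. Each equals $e$ with probability at most $\varepsilon$. If $g_i\neq e$, choose $a_i\in g_i\cap(e\setminus Z)$ and $b_i\in g_i\setminus e$ as functions of $g_i$. For $j\neq i$, each of these lies in $g_j$ with probability at most $\varepsilon$. So with probability at least $1-2\ell^2\varepsilon>0$ we obtain a comb of length $\ell$ on $e$, a contradiction. ∎

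Once these vertices are set aside, any vertex outside $Z$ that still lies in an edge is safe to delete. The next procedure finds enough such vertices. It is the only step that may need more than one round.

**Lemma 8.** *There is a polynomial-time procedure Clear$(S,Z)$ that, given a negative set $Z\subseteq S$, returns a set $W\subseteq S\setminus Z$ each of whose vertices lies in an edge of $H[S]$. It has two versions.*

*(a) The first takes $O(\log n)$ rounds and achieves $\tau_{S\setminus W}(Z)=0$ with probability at least $1-\exp(-n)$.*

*(b) If $H$ does not contain $\mathrm{Match}_k$, for a constant $k$, the second is deterministic, takes one round, and achieves $\tau_{S\setminus W}(Z)\le N(D,1/(4k^2))$.*

*Proof.* (a) Start with $W=\emptyset$ and use one round for each power of two $s=1,2,4,\dots$ up to $n$. In that round, draw $16n^2M^2$ independent samples $A\subseteq S\setminus(Z\cup W)$, each containing every vertex independently with probability $p=(2M)^{-1/s}$. Query $Z\cup A$ and $(Z\cup A)-v$ for all $v\in A$. Add to $W$ every $v\in A$ that is pivotal for $Z\cup A$. Such a vertex lies in an edge of $H[S]$.

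We show by induction that at the start of the round for $s$, every edge $g\subseteq S\setminus W$ has $|g\setminus Z|\ge s$. This holds for $s=1$ because $Z$ is negative. If it holds for $s$, then $Z\cup A$ is positive with probability at most $Mp^s=1/2$.

Consider an edge $g\subseteq S\setminus W$ with $g\setminus Z=\{v_1,\dots,v_r\}$ and $r<2s$. Put $A_i=A\cup\{v_1,\dots,v_i\}$. The set $Z\cup A_r$ is always positive. So for some $i$, with probability at least $1/(2r)$, the set $Z\cup A_{i-1}$ is negative and $Z\cup A_i$ is positive. Then $v_i$ is pivotal for $Z\cup A_i$.

The set $A_i$ is distributed as $A$ conditioned on containing $v_1,\dots,v_i$. Hence a single sample puts $v_i$ into $W$ with probability at least $p^r/(2r)\ge1/(8nM^2)$, and all samples fail to do so with probability at most $\exp(-2n)$. Each of the at most $2^n$ edges is considered in at most one round. The induction therefore succeeds with probability at least $1-\exp(-n)$, and then no edge remains at the end.

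(b) Query $Z\cup Y$ for all $Y\subseteq S\setminus Z$ with $|Y|<2k$. Let $W$ be the union of the minimal sets $Y$ with a positive answer. Each such $Y$ is nonempty and is contained in an edge of $H[S]$. Every edge $g\subseteq S\setminus W$ now has $|g\setminus Z|\ge2k$.

If the claimed bound fails, Lemma 1 gives a distribution on these edges that is $1/(4k^2)$-spread outside $Z$. Draw $g_1,\dots,g_k$ independently. The expected fraction of $g_i\setminus Z$ covered by the other edges is at most $1/(4k)$. By Markov's inequality and a union bound, with probability at least $1/2$ none of these fractions exceeds $1/2$. Then each $g_i$ has $k$ vertices that lie in no other $g_j$, so $H$ contains $\mathrm{Match}_k$, a contradiction. ∎

**The main algorithm.** Let $w$ be the bound on $\tau$ guaranteed by the version of Clear in use.

> **Algorithm 3.** TrapEdges, learns every edge with no long ladder.
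>
> 1. Start with the single state $(V,\emptyset)$.
> 2. Repeat $\ell+1$ times. In parallel, for each current state $(S,Z)$ and each output $Z'$ of Candidates$(S,Z,u+w)$:
>    - If $Z'$ is positive and all its vertices are pivotal, output $Z'$.
>    - If $Z'$ is negative, then for each $U\subseteq S\setminus Z'$ with $|U|\le u$, compute $W=\text{Clear}(S\setminus U,Z')$ and pass the state $(S\setminus W,Z')$ to the next iteration.

**Theorem 2.** *Let $H$ have VC dimension at most $D$. TrapEdges runs in polynomial time and $O(\log n)$ rounds, and outputs only edges. With probability $1-o(1)$, it outputs every edge on which there is no ladder of length $\ell$. If $H$ does not contain $\mathrm{Match}_k$, it achieves this deterministically in $O(1)$ rounds.*

*Proof.* Each iteration multiplies the number of states by at most $(n+1)^{D+u}$. The bounds on time and rounds follow from Lemmas 6 and 8. Every output is a minimal positive set, hence an edge.

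Fix $e$. We follow one sequence of choices. Let $S_0=V$, and let $Z_0\subseteq e$ be a candidate given by Lemma 6 in the first iteration.

Suppose we have reached $Z_i\subsetneq e\subseteq S_i$. Take $U$ from Lemma 7, intersected with $S_i$. No edge of $H[S_i\setminus U]$ meets $e\setminus Z_i$, so $W=\text{Clear}(S_i\setminus U,Z_i)$ is disjoint from $e$. Thus $S_{i+1}=S_i\setminus W$ contains $e$. Adding $U$ to the transversal guaranteed by Lemma 8 shows that

$$\tau_{S_{i+1}}(Z_i)\le u+w.$$

In the next iteration, Lemma 6 provides a candidate with $Z_i\subseteq Z_{i+1}\subseteq e$ and $\tau_{S_{i+1}}(Z_{i+1})$ large. Specifically, property 1 in its proof gives

$$\tau_{S_{i+1}}(Z_{i+1})>t_1\ge\varphi(u+w).$$

By Lemma 5, we must have $Z_i=e$ for some $i\le\ell$, and then $e$ is output. This argument uses at most $\ell$ calls to Clear for each edge, so the total failure probability is at most $\ell M\exp(-n)$. ∎

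### 3.3 Hardness of learning combs, staircases and hypermatchings

**Warm-up: hardness for combs.** We recall the argument of [3]. Fix $k=\lfloor n/2\rfloor$ disjoint pairs as edges, and add an edge with one uniformly random vertex from each pair. A query that contains a pair is always positive. Any other query is positive for at most one of the $2^k$ choices. So $q$ queries identify the last edge with probability at most $(q+1)/2^k$.

**Hardness of learning in few rounds.** Both lower bounds on rounds follow from one simulation argument.

**Lemma 9.** *Let $H$ be the union of random sets of edges $L_1,\dots,L_{r+1}$, and let $H_j=L_1\cup\dots\cup L_j$. Suppose that for every $j\le r$, every set $S$ and every value of $L_1,\dots,L_{j-1}$,*

$$\Pr[Q_H(S)\ne Q_{H_j}(S)\mid L_1,\dots,L_{j-1}]\le\delta.$$

*Suppose also that no function of $L_1,\dots,L_r$ equals $H$ with probability more than $\beta$. Then an algorithm with $r$ rounds and $q$ queries outputs $H$ with probability at most $\beta+q\delta$.*

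*Proof.* Fix the algorithm's coins and simulate it for at most $q$ queries, answering round $j$ according to $H_j$. The queries of round $j$ depend only on $L_1,\dots,L_{j-1}$, so some simulated answer is wrong with probability at most $q\delta$. If none is wrong, the real and simulated outputs agree. The simulated output is a function of $L_1,\dots,L_r$. ∎

**Theorem 3.** *With $\mathrm{poly}(n)$ queries, learning staircases requires $\Omega(n/\log n)$ rounds, and learning hypermatchings requires $\Omega(\log n)$ rounds.*

*Proof.* Fix $k=\lfloor n/2\rfloor$ disjoint pairs. In pair $i$, decide uniformly at random which vertex is $a_i$ and which is $b_i$, and form the staircase. Its $i$th edge depends only on the first $i-1$ decisions.

Let $h=\lceil\log_2(10q)\rceil$ and $r=\lfloor(k-2)/h\rfloor$. For $j\le r$, let $L_j$ be the $j$th block of $h$ consecutive edges, and let $L_{r+1}$ be the rest. If $Q_H(S)\ne Q_{H_j}(S)$, then $S$ contains $a_1,\dots,a_{jh}$ and none of $b_1,\dots,b_{jh}$. Given the earlier blocks, this has probability at most $2^{-h}$. The decision for pair $k-1$ is determined by $H$ and is independent of $L_1,\dots,L_r$, so we may take $\beta=1/2$. By Lemma 9, the success probability with $r$ rounds is at most $0.6$.

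The bound for hypermatchings is proved in Appendix A.2. ∎

We can now assemble the classification.

**Theorem 4.** *Let $\mathcal F$ be a hereditary family. If $\mathcal F$ contains all combs, then learning it requires $2^{\Omega(n)}$ queries. Otherwise it is learnable in deterministic polynomial time, and the number of rounds needed with polynomially many queries is:*

1. *$\Omega(n/\log n)$ and $O(n\log^4n)$, if $\mathcal F$ contains all staircases;*
2. *$\Theta(\log n)$, if $\mathcal F$ omits a staircase and contains every $\mathrm{Match}_k$;*
3. *$O(1)$, if $\mathcal F$ omits a staircase and some $\mathrm{Match}_k$.*

*Proof.* A hereditary family that contains every $\mathrm{Match}_k$ contains all hypermatchings, including those with isolated vertices. The lower bounds thus follow from the warm-up and Theorem 3.

If $\mathcal F$ omits $\mathrm{Comb}_k$, then no member contains it, and Theorem 1 applies. If $\mathcal F$ also omits $\mathrm{Stair}_k$, then by Lemma 2 no edge has a ladder of length $4^k$, and Theorem 2 applies with $D=2k-1$ and $\ell=4^k$. ∎

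## 4 Learning Near-Uniform Hypergraphs

Fix $\rho>1$ and a hereditary family $\mathcal F$, and let $\mathcal F_\rho$ consist of its $\rho$-near-uniform members. The family $\mathcal F_\rho$ is usually not hereditary, and it can be much easier to learn than $\mathcal F$.

**Cores preserve hardness.** Take a hard instance on $n'$ vertices from Section 3.3 and add the same $\lceil n'/(\rho-1)\rceil$ new, known vertices to every edge. The result is $\rho$-near-uniform and has $O(n')$ vertices. A query that misses a new vertex is negative, and any other query is a query to the original instance. So the lower bounds persist.

The new instances are contained in a large cored comb, a large staircase, and a large cored hypermatching, respectively. For staircases, the first vertices $a_i$ of a longer staircase serve as the core.

**The algorithm.** We run the algorithms of Section 3 inside each set of a random collection $\mathcal R$. It consists of $V$ and, for each $d=1,\dots,n$, of $\lceil4n(2M)^{2\rho}\rceil$ independent samples that contain every vertex independently with probability $(2M)^{-2/d}$.

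**The analysis.** Let $k\ge2$ and $K=\lceil k(2\rho k)^k\rceil$.

**Lemma 10.** *Let $H$ be $\rho$-near-uniform with at most $M$ edges, and suppose it does not contain $\mathrm{Comb}_k^+$. With probability $1-o(1)$, every edge $e$ lies in some $R\in\mathcal R$ such that:*

1. *$H[R]$ has no comb of length $K$ on $e$;*
2. *if $H$ does not contain $\mathrm{Match}_k^+$, then $H[R]$ does not contain $\mathrm{Match}_K$.*

*Proof.* Let $d$ be the smallest edge size. If $d<2k$, then all edges have fewer than $K$ vertices and $R=V$ works. Assume $d\ge2k$.

A sample $R$ for this value of $d$ contains $e$ with probability at least $(2M)^{-2\rho}$. Given this, it contains any particular edge $g$ with $|g\setminus e|\ge d/2$ with probability at most $1/(2M)$. So, except with probability $\exp(-2n)$, some sample $R$ contains $e$ and no such edge. A union bound extends this to all $e$.

Every edge $g$ of $H[R]$ then satisfies

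$$|g\cap e|\ge d/2\ge\max\{k,\ |e|/(2\rho)\}.$$

It contains at least $(|e|/(2\rho k))^k$ of the at most $|e|^k$ subsets of $e$ of size $k$. Hence among any $K$ edges of $H[R]$, some $k$ edges share $k$ vertices of $e$.

Apply this to the edges $g_i$ of a comb of length $K$ on $e$, or to the edges that give a copy of $\mathrm{Match}_K$. Each vertex of the pattern lies in only one of these edges, so the shared vertices are new. We obtain $\mathrm{Comb}_k^+$ or $\mathrm{Match}_k^+$, respectively. ∎

**Theorem 5.** *Let $\mathcal F$ be hereditary and let $\rho>1$. If $\mathcal F$ contains every $\mathrm{Comb}_k^+$, then learning $\mathcal F_\rho$ requires $2^{\Omega(n)}$ queries. Otherwise $\mathcal F_\rho$ is learnable in randomized polynomial time, and the number of rounds needed with polynomially many queries is:*

1. *$\Omega(n/\log n)$ and $O(n\log^4n)$, if $\mathcal F$ contains all staircases;*
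2. *$\Theta(\log n)$, if $\mathcal F$ omits a staircase and contains every $\mathrm{Match}_k^+$;*
3. *$O(1)$, if $\mathcal F$ omits a staircase and some $\mathrm{Match}_k^+$.*

*Proof.* The lower bounds were shown above. If $\mathcal F$ omits $\mathrm{Comb}_k^+$, then its VC dimension is bounded, so $M$ and $|\mathcal R|$ are polynomial in $n$.

For the first upper bound, run the phases of Theorem 1, using in each phase the outputs of Containers$(F,R,K)$ for all $R\in\mathcal R$. By Lemmas 3 and 10, every missing edge lies in one of these $F$-free sets, which is all that the proof requires.

If $\mathcal F$ also omits $\mathrm{Stair}_k$, run TrapEdges with $\ell=4^K$ on $H[R]$ for all $R\in\mathcal R$ in parallel. By Lemmas 2 and 10, each edge lies in some $H[R]$ in which it has no ladder of length $\ell$. In the third case, this $H[R]$ also does not contain $\mathrm{Match}_K$. Theorem 2 gives both remaining bounds. ∎

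The assumption $\rho>1$ is necessary. In a uniform hypergraph every edge is a smallest edge, so Lemma 4 learns it with $\mathrm{poly}(n,M)$ queries in $O(\log^4(nM))$ rounds from any bound $M\ge m$, whatever patterns it contains.

## Appendix A. Missing Analysis for Hereditary Families (Section 3)

### A.1 Proof of Lemma 4

We first show how to find one edge quickly.

**Lemma 11.** *There is a procedure FindEdge that returns an edge inside a given positive set $S$ using $O(n^2)$ queries. With probability at least $1-\eta$, it takes $O(\log^2(nM/\eta))$ rounds.*

*Proof.* Repeat the following two rounds. First compute the set $C$ of pivotal vertices of $S$, and return $S$ if $C=S$. Then order $S\setminus C$ at random and delete the longest prefix whose removal leaves $S$ positive. Each iteration deletes a vertex, which gives the query bound.

Let $x$ be the maximum of $|g\setminus C|$ over the edges $g\subseteq S$. It never increases. If $x=0$, then $C$ is the only edge and is returned by the next iteration. Put $\lambda=\ln(4M)$. We claim that if $x>0$, then with probability at least $1/2$ an iteration multiplies $x$ by at most $1-1/(8\lambda)$.

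Generate the order by giving the vertices of $S\setminus C$ independent exponential clocks of rate one, and delete each vertex when its clock rings. Let $t=2\lambda/x$. There are two bad events.

- Some edge with $|g\setminus C|\ge x/2$ is intact at time $t$. This has probability at most $M\exp(-\lambda)=1/4$.
- The set turns negative by time $t$, from a state with fewer than $x/(8\lambda)$ pivotal vertices outside $C$. A positive set turns negative at a rate equal to its number of pivotal vertices outside $C$, so this has probability at most $tx/(8\lambda)=1/4$.

Suppose neither occurs. If the set is still positive at time $t$, then $x$ is halved. Otherwise the last positive set has at least $x/(8\lambda)$ new pivotal vertices, and these lie in all of its edges. This proves the claim.

After $O(\lambda\log n)$ successful iterations we have $x=0$. The Chernoff bound completes the proof. ∎

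The next procedure discards the edge it finds and passes every other smallest edge to exactly one child in expectation.

> **Algorithm 4.** Split$(S,s)$, explores a random tree of subsets of $S$.
>
> 1. If $S$ is negative, stop. Otherwise output $f=\text{FindEdge}(S)$. Let $\delta=|f|-s$ and $\nu=|S\setminus f|$.
> 2. Independently for each $v\in f$ and $j=1,\dots,\nu$, with probability
> $$q_j=\binom \nu j\int_0^1p^{j+\delta-1}(1-p)^{\nu-j}\,dp,$$
> create the child $(f-v)\cup A$, where $A$ is a uniformly random $j$-subset of $S\setminus f$.
> 3. Recurse on all children in parallel, for $L$ levels in total.

Since $\delta\ge0$, the rational number $q_j$ is at most its value at $\delta=0$, which is $1/j$. So the procedure is well defined, and a node has at most $n^2$ children. We choose $L$ below.

**The tree is small.** Condition on $f$. For $v\in f$ and nonempty $A\subseteq S\setminus f$, the set $(f-v)\cup A$ is a child with probability

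$$\int_0^1p^{|A|+\delta-1}(1-p)^{\nu-|A|}\,dp.\tag{1}$$

No child contains $f$. For another edge $g\subseteq S$, sum (1) over $v\in f\setminus g$ and $A\supseteq g\setminus f$. The expected number of children that contain $g$ is

$$\frac{|f\setminus g|}{|g\setminus f|+\delta}=\frac{|g\setminus f|+|f|-|g|}{|g\setminus f|+|f|-s}\le1,\tag{2}$$

with equality when $|g|=s$. So each level has, in expectation, at most one node containing any given edge, and at most $M$ positive nodes.

**Each smallest edge is found.** Fix an edge $e\subseteq S$ of size $s$, and suppose $f\ne e$. By (2), the weights (1) of the children containing $e$ sum to one. They are the law of the following step: order $S\setminus e$ at random, and delete the prefix that ends with the first vertex of $f$.

To see this, let $z=|f\setminus e|=|e\setminus f|+\delta$, and generate the order by exponential clocks. The first vertex $v$ of $f\setminus e$ to ring is uniform. If it rings at time $t$, then $p=\exp(-t)$ has density $zp^{z-1}$, and each vertex of $S\setminus(e\cup f)$ survives independently with probability $p$. The outcome $(f-v)\cup A$ therefore has probability

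$$\frac1z\int_0^1 zp^{z-1}\,p^{|A|-|e\setminus f|}(1-p)^{\nu-|A|}\,dp,$$

which equals (1).

Consider the Markov chain that calls FindEdge on its current set, stops if the result is $e$, and otherwise takes this step. Let $X$ be the number of nodes of the tree that output $e$. By induction on $L$, the expectation $\mathbb E X$ equals the probability that the chain stops within $L$ calls. In particular, $\mathbb E X\le1$.

Suppose all edges $g$ in the current set have $|g\setminus e|\le x$. An edge with $|g\setminus e|\ge x/2$ survives a step only if the first vertex of $(f\cup g)\setminus e$ is not in $g$. This has probability at most $2/3$. So after $O(\log(nM))$ steps, except with probability $1/(2n)$, the chain has stopped or all edges have $|g\setminus e|<x/2$. After at most $\log_2 n+1$ such periods only $e$ remains. Hence $\mathbb EX\ge1/2$ for some $L=O(\log^2(nM))$.

A node that outputs $e$ has no descendant containing $e$. Thus two such nodes descend from different children of a node that contains $e$. The expected number of nodes containing $e$ is at most $L$. Given the children of a node, their subtrees are independent, and each outputs $e$ at most once in expectation. Therefore $\mathbb EX^2\le1+Ln^4$, and

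$$\Pr[X>0]\ge\frac{(\mathbb EX)^2}{\mathbb EX^2}\ge\frac1{4(1+Ln^4)}.$$

**The full algorithm.** SmallestEdges runs $\lceil4(1+Ln^4)\ln(3M/\eta)\rceil$ independent copies of Split in parallel. It misses some edge of size $s$ with probability at most $\eta/3$.

The expected number of nodes has a known polynomial bound. We halt if the number of nodes exceeds $3/\eta$ times this bound, which happens with probability at most $\eta/3$. We also halt if a call to FindEdge exceeds $O(\log^2(nM/\eta))$ rounds. For a suitable constant, Lemma 11 and a union bound show that this too has probability at most $\eta/3$. The $L$ levels take $O(\log^4(nM/\eta))$ rounds in total. ∎

### A.2 Proof of Theorem 3 for hypermatchings

Suppose the algorithm makes at most $n^c$ queries, and let $n$ be large. Put $\kappa=16(c+2)$ and $J=\lceil n^{1/4}\rceil$. Let $r$ be the largest integer with $\kappa^{r+1}\le n^{1/4}$, so that $r=\Omega(\log n)$.

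Each vertex independently receives at most one label. For $1\le j\le r+1$ and $1\le i\le J$, it receives the label $(j,i)$ with probability $p_j=\kappa^jn^{-3/4}$. These probabilities sum to $O(n^{-1/4})$. The layer $L_j$ has $J$ edges, the $i$th consisting of the vertices labeled $(j,i)$. With probability $1-o(1)$ no edge is empty, and $H$ is a valid hypermatching.

We check the hypotheses of Lemma 9. Condition on $L_1,\dots,L_{j-1}$. The vertices not yet labeled remain independent, and the probabilities of all remaining labels are multiplied by a common factor $\gamma\in[1,2]$. Suppose that $S$ omits $x$ of these vertices, and let $y=\gamma p_jx$.

- If $y\ge(\ln n)/16$, then each edge of a later layer lies in $S$ with probability at most $\exp(-\kappa y)\le n^{-c-2}$. So $S$ contains such an edge with probability at most $n^{-c-1}$.
- If $y<(\ln n)/16$, then each edge of $L_j$ lies in $S$ with probability $(1-\gamma p_j)^x\ge\exp(-2y)\ge n^{-1/8}$. When balls are thrown independently into bins, the probability that given bins are all nonempty is at most the product of the individual probabilities [9]. Take the omitted vertices as balls and the labels as bins. Then $S$ contains no edge of $L_j$ with probability at most $(1-n^{-1/8})^J\le n^{-c-1}$.

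The answers $Q_H(S)$ and $Q_{H_j}(S)$ differ only if $S$ contains a later edge and no edge of $L_j$. So in both cases we may take $\delta=n^{-c-1}$.

With probability $1-o(1)$, at least $n/2$ vertices lie outside $L_1,\dots,L_r$. Each of them belongs to the last layer independently, with probability between $n^{-1/2}$ and $1/2$. Hence $\beta\le o(1)+(1-n^{-1/2})^{n/2}=o(1)$. By Lemma 9, an algorithm with $r$ rounds succeeds with probability $o(1)$. ∎

## Appendix B. Missing Analysis for the Examples (Section 1)

**Bounded rank.** Each of the patterns has edges of unbounded size as $k$ grows, so all large patterns are omitted.

**Intervals and hypermatchings.** Every hypermatching is a system of intervals. Among three intervals with a common point, one is covered by the other two. This excludes $\mathrm{Stair}_3$ and $\mathrm{Match}_3^+$. In a comb on an interval $e$, each $g_i$ meets $e$ in a prefix or a suffix, and no two of these intersections are nested. This excludes $\mathrm{Comb}_3$.

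**Halfplanes.** In a comb on $e$, the segment $a_ib_i$ meets the boundary line of $e$. By convexity, the meeting point lies in $g_i$ and in no other $g_j$. A halfplane that contains the middle one of three collinear points contains another of them, so $\mathrm{Comb}_3$ is excluded. The halfplanes $y\le2ix-i^2$ with the points $b_i=(i,i^2)$ and $a_i=(k,\,k^2-(k-i)^2)$ realize $\mathrm{Stair}_k$.

**Bounded degree and bounded intersections.** Combs have maximum degree two, and any two of their edges share at most one vertex. So these families contain all combs. Large staircases and large cored patterns have many edges that share many vertices, so they are omitted.

**Paths in a tree.** Here $V$ may be any subset of the nodes of the tree. The path $a_1,\dots,a_k$ with a leaf $b_i$ attached to each $a_i$ realizes both $\mathrm{Comb}_k$ and $\mathrm{Stair}_k$. In a cored comb on a path $e$, the other edges meet $e$ in subpaths through a common vertex. Among any three of these, one is covered by the other two, which excludes $\mathrm{Comb}_3^+$.
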